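\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Om{\Omega}
\def\om{\omega}
\def\de{\delta}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\Gt{\Gamma_\theta}
\def\SVir{{\rm SVir}}

\title{Supersymmetry, Ramond Energy and Superconformal Invariance on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which conditions force a unitary chiral theory of Bose and Fermi fields to be superconformal. Assuming only M\"obius covariance, we show that a local odd square root of the conformal Hamiltonian in a Ramond representation produces both a stress-energy tensor and a supercurrent. We then drop the supercharge and keep only its spectral consequence: a rational theory without free fermions, with central charge $c<3/2$ and lowest Ramond weight $h\geq c/24$, is superconformal. This proves, for chiral algebras in this range, a conjecture of Bae, Duan and Lee. More generally, we describe all rational theories with $c-8h\leq 2/3$, with no bound on $c$. The defect $c-8h$ vanishes for free fermions and is otherwise at least $2/5$, with equality only for the supersymmetric tricritical Ising model tensored with free fermions.
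\end{abstract}

{\small\tableofcontents}

\section{Introduction}
In chiral Quantum Field Theory the word supersymmetry is used for properties of quite different strength. The strongest is the presence of a field $G$ of dimension $3/2$ that generates the super-Virasoro algebra. The zero mode of $G$ in a Ramond representation is then an odd operator $Q$ with
\begin{equation}\label{susy}
Q^2=L_0-c/24\ .
\end{equation}
The existence of such a $Q$, acting locally on the fields, is a second property. A third, still weaker, is the inequality $L_0\geq c/24$ in the Ramond sector.

Carpi, Kawahigashi and Longo \cite{CKL} use two of these notions side by side. Their formula relating the Fredholm and the Jones index starts from equation \eqref{susy}, and they point out that $Q$ should also induce a densely defined graded derivation, cf.\ \cite{CHKL}. Their classification for $c<3/2$ starts instead from a given super-Virasoro subnet. The purpose of this paper is to pass from the weaker notions to the strongest one.

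The first step in this direction is a Noether type problem, cf.\ \cite{BuDL}, and on the real line it has a negative answer. There are M\"obius covariant theories with no stress-energy tensor \cite{Ko}, and some of them have a local odd square root of the translation generator. We shall see that the circle behaves differently. Assume that a M\"obius covariant theory has a local odd square root of the \emph{rotation} generator. Then we construct from it the field $G$, and with it the stress-energy tensor. Diffeomorphism covariance is thus a consequence of supersymmetry. In the absence of free fermions the additive constant in \eqref{susy} is forced too. No rationality and no restriction on the central charge are needed here.

Only the very last step of this construction, the identification of the commutation relations, is the classical argument of L\"uscher and Mack, see \cite{FST}, which presupposes a density for the generators. In the physical literature rigid supersymmetry on curved spaces is likewise derived from a given supercurrent \cite{FS}. Our point is that the density exists.

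We then turn to the energy inequality. Bae, Duan and Lee \cite{BDL} have proposed that, for a rational theory without free fermions, it implies supersymmetry by itself. We prove the chiral form of this statement for $c<3/2$. So the list in \cite{CKL} is also the list of the rational theories in this range that have no free fermion and satisfy the Ramond bound.

Indeed we obtain more. Let $h$ be the lowest Ramond weight and call
\[
\kappa\equiv c-8h
\]
the \emph{defect}; it does not change if free fermions are added. If $\kappa\leq 2/3$ we show that, free fermions apart, the theory belongs either to the Virasoro or to the super-Virasoro discrete series. We deduce that
\[
\kappa=0\qquad\text{or}\qquad \kappa\geq 2/5\ ,
\]
and we identify the theories with $\kappa=0$ and $\kappa=2/5$. The characterisation of $\kappa=0$ goes back to Elkies \cite{El} for unimodular lattices and to H\"ohn \cite{Ho} for self-dual vertex operator superalgebras. Here the representation category is arbitrary.

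The main tool in this part is the theorem of Serre and Stark \cite{SS} on modular forms of weight $1/2$. Its use in Conformal Field Theory is due to Kiritsis \cite{Ki}. It has recently led Gannon and Rayhaun \cite{GR} to the classification of the rational theories with $c=1$, and they announce an analogous treatment of the case $c=3/2$ with supersymmetry given in advance. In our case no supercurrent is given. The Ramond bound makes a suitable quotient of the vacuum character holomorphic, and the uniqueness of the vacuum determines enough of this quotient to exhibit $G$.

Two limitations should be stated at once. We work with pointlike fields, so our conclusions for nets of von Neumann algebras concern the nets generated by such fields. Moreover, we do not classify superconformal theories with $c\geq 3/2$; the list we arrive at is the known one, and what is new is the hypothesis under which it is complete.

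\section{Fermi fields on $S^1$}
In this section we fix the setting and translate the notion of supercharge into a property of the vacuum representation. We refer to \cite{Kac} for vertex superalgebras and to \cite{RTT,CGH} for their relation with Wightman fields and nets.

\subsection{M\"obius covariant Fermi theories}
Let $V=\bigoplus_{d\in\frac12\Z_{\geq0}}V_d$ be a vertex superalgebra with $\dim V_d<\infty$ and $V_0=\C\Om$, the parity of $a\in V_d$ being $\partial a\equiv 2d \bmod 2$. We write
\[
Y(a,x)=\sum_{j\in\Z}a_{(j)}x^{-j-1}=\sum_n a_nx^{-n-d},\qquad a\in V_d\ ,
\]
and extend $a\mapsto a_n$ by linearity. Brackets denote graded commutators. We call $V$ a \emph{M\"obius covariant Fermi theory} if the following hold.
\begin{description}
\item[\textnormal{\textsc{1. M\"obius covariance}}:] {\it There is a representation $L_{-1},L_0,L_1$ of $\mathfrak{sl}_2$ on $V$, where $L_{-1}$ is the translation operator and $L_0=d$ on $V_d$, such that
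\[
[L_m,u_n]=\big((d-1)m-n\big)u_{m+n},\qquad m=0,\pm1\ ,
\]
for every quasi-primary $u\in V_d\cap\ker L_1$.}
\item[\textnormal{\textsc{2. Unitarity}}:] {\it There is a scalar product with $\|\Om\|=1$ and $L_m^*=L_{-m}$. For every quasi-primary $u\in V_d$ there is a quasi-primary $u^\dagger\in V_d$ with $(u_n)^*=(u^\dagger)_{-n}$.}
\end{description}
No conformal vector is assumed. A vector with $u^\dagger=u$ is called Hermitian. We set
\[
D\equiv L_{-1}+L_0,\qquad V_{\leq d}\equiv\bigoplus_{d'\leq d}V_{d'}\ .
\]
Then $(Da)_n=-na_n$, so $D$ implements the rotations on the fields. By unitarity every vector has the form
\begin{equation}\label{dec}
a=z\Om+\sum_iP_i(D)u_i\ ,
\end{equation}
with $z\in\C$, polynomials $P_i$, and orthonormal quasi-primary vectors $u_i$ of weights $d_i>0$. The rule $(Da)^\dagger=-Da^\dagger$ extends $\dagger$ to an antilinear involution of $V$. It preserves each $V_{\leq d}$ and satisfies $(a_n)^*=(a^\dagger)_{-n}$ for all $a$. The \emph{top weight} of $a\neq0$ is the least $d$ with $a\in V_{\leq d}$.

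\subsection{First consequences}
The operator product expansion in the angular variable is given by Zhu's vertex operators \cite{Zhu}
\[
Y[a,t]\equiv Y(e^{tL_0}a,e^t-1)=\sum_{j\in\Z}a[j]\,t^{-j-1}\ .
\]
They define a second vertex superalgebra structure on $V$, with translation operator $D$. We have
\begin{equation}\label{filt}
a[j]b\in V_{\leq d+d'-j-1},\qquad a\in V_{\leq d},\ b\in V_{\leq d'}\ ,
\end{equation}
and the commutator formula reads
\begin{equation}\label{comm}
[a_m,b_n]=\sum_{j\geq0}\frac{m^j}{j!}\,(a[j]b)_{m+n}\ .
\end{equation}
The operator $u[0]$ is a graded derivation of all the products $[j]$, and
\begin{equation}\label{inner}
u[0]=\sum_{i\geq0}\binom{d-1}{i}u_{(i)}\quad(u\in V_d),\qquad [u[0],v[0]]=(u[0]v)[0]\ .
\end{equation}

\begin{lemma}\label{pos}
If $b$ has definite parity and top weight $p>0$, then $b[2p-1]b^\dagger$ is a non-zero multiple of $\Om$.
\end{lemma}
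\begin{proof}
By \eqref{filt} this vector lies in $\C\Om$, and $b[j]b^\dagger=0$ for $j\geq2p$. Write $b^\dagger$ as in \eqref{dec}. For large $n\in\Z+\partial b/2$,
\[
(\Om,[b_n,(b^\dagger)_{-n}]\Om)=\|(b^\dagger)_{-n}\Om\|^2=\sum_i|P_i(n)|^2\binom{n+d_i-1}{2d_i-1}\ .
\]
As $p=\max_i(\deg P_i+d_i)$, the right hand side has degree exactly $2p-1$ in $n$. Now compare with \eqref{comm}.
\end{proof}
It follows that a vector is determined by its modes. Indeed, if all modes of $b$ vanish then by \eqref{comm} so do those of $b[j]b^\dagger$, $j\geq0$; hence $b\in\C\Om$, and so $b=0$. Taking adjoints in \eqref{comm} we now get, for $u$ odd,
\begin{equation}\label{adj}
(u[0]a)^\dagger=-(-1)^{\partial a}\,u^\dagger[0]a^\dagger\ .
\end{equation}

\subsection{Ramond representations and local supercharges}
A \emph{Ramond representation} of $V$ is a non-zero module $M$ twisted by the parity automorphism. Thus every $a\in V$ gives a field $a(z)=\sum_{n\in\Z}a_nz^{-n}$ on $M$, with integer modes. Formula \eqref{comm} holds on $M$ and, for $N$ large,
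\begin{equation}\label{ass}
\big((z-w)^Na(z)b(w)\big)\big|_{z=we^t}=(we^t-w)^N\,(Y[a,t]b)(w)\ .
\end{equation}
This is weak associativity in the angular variable, cf.\ \cite{Li}.

Assume that $M$ has a scalar product with $(a_n)^*=(a^\dagger)_{-n}$ and a grading $\Gamma$ implementing the parity. Assume also that $M$ is the sum of the eigenspaces of an even operator $H$, bounded below, with $[H,a_n]=-na_n$. A \emph{local supercharge} on $M$ is an odd symmetric operator $Q$ with $Q^2=H+{\rm const}$ such that for every $a\in V$ there is $b\in V$ with
\[
[Q,a_n]=b_n,\qquad n\in\Z\ .
\]

We shall call \emph{supersymmetry} of $V$ an odd linear map $\de:V\to V$ such that
\begin{itemize}
\item[$(i)$] $\de(a[j]b)=(\de a)[j]b+(-1)^{\partial a}a[j]\de b$ for all $j\in\Z$,
\item[$(ii)$] $\de^2=D$,
\item[$(iii)$] $(\de a)^\dagger=-(-1)^{\partial a}\de(a^\dagger)$.
\end{itemize}

\begin{proposition}\label{Qdelta}
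A local supercharge $Q$ defines a supersymmetry $\de$ by $[Q,a_n]=(\de a)_n$.
\end{proposition}
\begin{proof}
The argument after Lemma \ref{pos} applies on $M$ too, so $\de$ is well defined. Taking the graded commutator of $Q$ with \eqref{ass} gives $(i)$. We have $(\de^2a)_n=[Q^2,a_n]=-na_n$, which is $(ii)$. Finally $(iii)$ follows by taking adjoints.
\end{proof}

\section{Supersymmetry and the stress-energy tensor}
Let $\de$ be a supersymmetry of a M\"obius covariant Fermi theory $V\neq\C\Om$. Our task is to find a field whose integral over the circle generates $\de$.

\subsection{The order of a supersymmetry}
\begin{lemma}\label{order}
$\de V_{\leq d}\subset V_{\leq d+1/2}$ for all $d$.
\end{lemma}
\begin{proof}
Let $a\in V_d$ and suppose that $b\equiv\de a$ has top weight $p>d+1/2$. By $(ii)$ and $(iii)$ we have $\de(b^\dagger)=\pm(Da)^\dagger\in V_{\leq d+1}$. With $j=2p-1$, formula \eqref{filt} gives
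\[
a[j]b^\dagger\in V_{\leq d-p}=0,\qquad a[j]\de(b^\dagger)\in V_{\leq 2d+1-2p}=0\ .
\]
So $b[j]b^\dagger=0$ by $(i)$, contrary to Lemma \ref{pos}.
\end{proof}
We may therefore write $\de=\sum_{i\geq0}\de_i$, where $\de_i$ raises the weight by $1/2-i$. Property $(i)$ says that $[\de,Y[a,t]]=Y[\de a,t]$. With $x=e^t-1$ and $a$ homogeneous, this becomes
\begin{equation}\label{cyl}
[\de,Y(a,x)]=\sum_{i\geq0}(1+x)^{\frac12-i}\,Y(\de_ia,x)\ .
\end{equation}

\subsection{Construction of the Fermi stress-energy tensor}
\begin{proposition}\label{noether}
There is a quasi-primary $G\in V_{3/2}$ with $G_{(0)}=\de_0$.
\end{proposition}
\begin{proof}
If $a\in V_d$ and $b\in V_{d'}$, the coefficient of $x^r$ in $Y(a,x)b$ has weight $d+d'+r$. Apply \eqref{cyl} to $b$ and keep, in the coefficient of $x^r$, the component of weight $d+d'+r-3/2$. We get
\begin{equation}\label{key}
[\de_2,Y(a,x)]=-\tfrac18x^2\,Y(\de_0a,x)-\tfrac12x\,Y(\de_1a,x)+Y(\de_2a,x)\ .
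\end{equation}
Set $X\equiv-8\de_2$ and $B\equiv\de_0+4\de_1-8\de_2$. In terms of modes \eqref{key} is
\[
[X,a_n]=(Ba)_{n+3/2}\ ,
\]
and by linearity this holds for all $a$ of definite parity. As $X$ is homogeneous and the $V_d$ are finite dimensional, $X$ has an adjoint on $V$, and
\[
[X^*,a_n]=(\tilde Ba)_{n-3/2},\qquad \tilde Ba\equiv-(-1)^{\partial a}\big(B(a^\dagger)\big)^\dagger\ .
\]
Now $B-\de$ maps $V_{\leq d}$ into $V_{\leq d-1/2}$. By $(iii)$ the same is true of $\tilde B-\de$. Hence $\tilde B=\sum_{i\geq0}B_i$, where $B_i$ raises the weight by $1/2-i$ and $B_0=\de_0$. For homogeneous $a$ we thus have
\[
[X^*,Y(a,x)]=\sum_{i\geq0}x^{-1-i}\,Y(B_ia,x)\ .
\]
Apply this to $\Om$ and set $\tau\equiv X^*\Om\in V_{3/2}$:
\[
(-1)^{\partial a}Y(a,x)\tau=X^*e^{xL_{-1}}a-e^{xL_{-1}}\sum_{i\geq0}x^{-1-i}B_ia\ .
\]
By skew-symmetry the left hand side equals $e^{xL_{-1}}Y(\tau,-x)a$. Therefore
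\[
Y(\tau,-x)a=e^{-xL_{-1}}X^*e^{xL_{-1}}a-\sum_{i\geq0}x^{-1-i}B_ia\ .
\]
The first term has no negative power of $x$, so $\tau_{(0)}=B_0=\de_0$. Since $(L_{-1}v)_{(0)}=0$ for every $v$, we may take for $G$ the quasi-primary component of $\tau$.
\end{proof}
\noindent
{\it Remark.} The proof rests on the coefficient $\binom{1/2}{2}=-\frac18$ in \eqref{key} being non-zero. Because of it, $\de$ contains the mode $G_{3/2}$, whose adjoint creates the field from the vacuum. By contrast $D$ contains only the modes $L_{-1}$ and $L_0$, as $\binom1i=0$ for $i\geq2$.

\begin{lemma}\label{LM}
Let $G\in V_{3/2}$ be quasi-primary with $G_{-1/2}^2=L_{-1}$. Then $\om\equiv\frac12G_{(0)}G$ is a conformal vector with $\om_m=L_m$ for $m=0,\pm1$. The modes $L_n\equiv\om_n$ and $G_r$ satisfy the super-Virasoro relations
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{c}{12}(m^3-m)\de_{m+n,0},\qquad [L_m,G_r]=(\tfrac m2-r)G_{m+r},\\
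[G_r,G_s]=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\de_{r+s,0}
\end{gather*}
for some $c$.
\end{lemma}
\begin{proof}
As $G_{(2)}G\in\C\Om$, skew-symmetry gives $G_{(1)}G=-G_{(1)}G$. So $2L_1\om=G_{1/2}G=0$. Moreover $\om_{-1}=\frac12[G_{(0)},G_{(0)}]=L_{-1}$. Commuting twice with $L_1$ we get $\om_0=L_0$ and $\om_1=L_1$.

Define $c$ by $\om_2\om=\frac c2\Om$. The products $\om_{(j)}\om$ and $\om_{(j)}G$, $j\geq0$, are now known and give the first two relations. Applying $L_2$ to $G_{-1/2}G=2\om$ we find $G_{(2)}G=\frac{2c}3\Om$, and the third relation follows.
\end{proof}
A Hermitian $G$ as in Lemma \ref{LM} will be called a \emph{supercurrent}, and $V$ is \emph{superconformal} if it has one.

\subsection{Superconformal invariance}
\begin{lemma}\label{rest}
Assume that $V$ has a conformal vector $\om$ with $\om_m=L_m$, $m=0,\pm1$. Let $\de'$ be an odd derivation of the products $[j]$ with $\de'V_{\leq d}\subset V_{\leq d-1/2}$. Then $\de'=\chi[0]$ for some $\chi\in V_{1/2}$.
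\end{lemma}
\begin{proof}
By skew-symmetry, a quasi-primary $u$ of weight $d=1/2$ or $3/2$ satisfies
\begin{equation}\label{nz}
u_{(0)}\om=(d-1)L_{-1}u\ .
\end{equation}
So $u_{(0)}\neq0$ if $u\neq0$.

Suppose $\de'\neq0$ and let $\Delta\neq0$ be its leading homogeneous component, lowering the weight by $r\geq1/2$. The leading part of the analogue of \eqref{cyl} shows that $\Delta$ is a derivation of $Y$. In particular it commutes with $L_{-1}$. With $v\equiv\Delta\om\in V_{2-r}$ we then have
\[
v_{(0)}=[\Delta,L_{-1}]=0,\qquad v_{(1)}=[\Delta,L_0]=r\Delta\neq0\ .
\]
By \eqref{nz} the quasi-primary component of $v$ vanishes. Hence $r=1/2$ and $v\in L_{-1}V_{1/2}$, so $\Delta=\chi_{(0)}$ for some $\chi\in V_{1/2}$. The derivation $\de'-\chi[0]$ lowers the weight by at least $3/2$, and so it is zero by what we have just shown.
\end{proof}

\begin{theorem}\label{A}
A M\"obius covariant Fermi theory $V\neq\C\Om$ has a supersymmetry if and only if it is superconformal. The supersymmetries of $V$ are exactly the maps
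\[
\de=(G+\chi)[0]\ ,
\]
where $G$ is a supercurrent and $\chi\in V_{1/2}$ is Hermitian with $(G_{-1/2}\chi)_0=0$. The pair $(G,\chi)$ is determined by $\de$.
\end{theorem}
\begin{proof}
Let $\de$ be a supersymmetry and take $G$ as in Prop.\ \ref{noether}. The leading part of $\de^2=D$ is $G_{-1/2}^2=L_{-1}$, so Lemma \ref{LM} applies. By Lemma \ref{rest}, $\de=(G+\chi)[0]$ with $\chi\in V_{1/2}$. The pair is unique by \eqref{inner} and \eqref{nz}. By \eqref{adj} and $(iii)$ we also have $\de=(G^\dagger+\chi^\dagger)[0]$, so $G$ and $\chi$ are Hermitian.

For any supercurrent $G$ and any Hermitian $\chi\in V_{1/2}$, the map $(G+\chi)[0]$ satisfies $(i)$ and $(iii)$. Modulo $\C\Om$ we have
\[
G[0]G=2\om,\qquad G[0]\chi=G_{-1/2}\chi,\qquad \chi[0]\chi=0\ .
\]
So by \eqref{inner} the square of $(G+\chi)[0]$ is $D+(G_{-1/2}\chi)_0$. This gives the condition on $\chi$ and the converse statement.
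\end{proof}

\begin{corollary}\label{const}
If some Ramond representation $M$ of $V\neq\C\Om$ has a local supercharge $Q$, then $V$ is superconformal. Suppose further that $V_{1/2}=0$ and that only scalars commute with the fields on $M$. Then $Q=G_0$ and $Q^2=L_0-c/24$.
\end{corollary}
\begin{proof}
The first statement follows by Prop.\ \ref{Qdelta}. If $V_{1/2}=0$ then $\de=G[0]$, so $[Q-G_0,a_n]=0$ by \eqref{comm}. Thus $(Q-G_0)\Gamma$ commutes with all fields. It is a scalar and it is odd, hence it is zero.
\end{proof}

\begin{corollary}
Let $\mathcal A$ be a M\"obius covariant Fermi net on $S^1$ generated by the smeared fields of a theory $V\neq\C\Om$ satisfying polynomial energy bounds. If $V$ has a supersymmetry, then $\mathcal A$ is diffeomorphism covariant and contains a super-Virasoro net with the same central charge.
\end{corollary}
\begin{proof}
By Theorem \ref{A}, $V$ is a unitary $N=1$ superconformal vertex operator superalgebra. Our assumption on $\mathcal A$ says that it is strongly graded-local. The net of such an algebra is diffeomorphism covariant and superconformal, see \cite{CGH} and in particular Th.\ 7.9 there.
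\end{proof}
\noindent
{\it Remark.} Rotations cannot be replaced by translations in Theorem \ref{A}. Consider the generalized free fields $\psi,\varphi$ of dimensions $3/2$ and $2$, with two-point functions $2x^{-3}$ and $6x^{-4}$. The rule $\psi\mapsto\varphi$, $\varphi\mapsto L_{-1}\psi$ defines an odd derivation of $Y$ whose square is $L_{-1}$. But $V_2=\C\varphi$ and $\varphi_{(0)}=0$, so there is no conformal vector.

\section{Modularity and the Ramond energy}
From now on no supercharge is given. We assume instead that $V$ has a conformal vector, with central charge $c$, and is rational.

\subsection{Rational Fermi theories}
We say that $V$ is \emph{rational} if its Bose part $V_b$ is rational and $C_2$-cofinite, and the irreducible $V_b$-modules are unitary. The last condition is automatic by \cite{OAI}. We recall the facts that we need. Here $q=e^{2\pi i\tau}$.

The characters $\chi_\l={\rm Tr}_\l\,q^{L_0-c/24}$ of the irreducible $V_b$-modules satisfy
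\[
\chi_\l(\g\tau)=\sum_\nu\rho(\g)_{\l\nu}\chi_\nu(\tau),\qquad\g\in SL(2,\Z)\ ,
\]
where $\rho$ is a unitary representation whose kernel is a congruence subgroup \cite{Zhu,DLN}. The lowest weight $h_\l$ is positive unless $\l$ is the vacuum module $0$. The matrix $S\equiv\rho(S)$ is symmetric and $S_{0\l}>0$ \cite{DJX}.

If $V\neq V_b$, the Fermi part of $V$ is a simple current $\s$ of order two. There are signs $\epsilon(\l)$ with
\begin{equation}\label{eps}
S_{\s\l,\nu}=\epsilon(\nu)S_{\l\nu},\qquad e^{2\pi ih_{\s\l}}=-\epsilon(\l)e^{2\pi ih_\l}\ ,
\end{equation}
and $\epsilon(\l)=-1$ if and only if $\l$ is contained in a Ramond representation of $V$, see \cite{DNR} and cf.\ \cite{CKL}. Such $\l$ exist because $S$ is invertible. We set
\[
h\equiv\min\{h_\l:\epsilon(\l)=-1\},\qquad \kappa\equiv c-8h\ .
\]
If $V=V_b$ the Ramond representations are the ordinary ones, and we set $h=0$.

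Let $F$ be the theory of one real free fermion. It has $c=1/2$, $h=1/16$ and character
\[
\chi_F=q^{-1/48}\prod_{n\geq1}(1+q^{n-1/2})\ .
\]
By the theorem of Goddard and Schwimmer \cite{GS}, $V$ is a graded tensor product
\begin{equation}\label{split}
V=F^{\otimes j}\otimes W,\qquad j=\dim V_{1/2},\quad W_{1/2}=0\ ,
\end{equation}
where $W$ is unitary with central charge $c'=c-j/2$.

\subsection{A modular form of weight $1/2$}
Let $\Gt$ be the subgroup of $SL(2,\Z)$ generated by $S$ and $T^2$. It consists of the matrices congruent to $1$ or $S$ modulo $2$, and its right cosets are represented by $1,T,TS$. We write $f|\g$ for the action in weight $1/2$, which is only needed up to a phase.

Suppose that $V\neq V_b$ and that $k$ is an integer with
\begin{equation}\label{k}
2(c-1)<k\leq24h-c+1\ .
\end{equation}
With $\eta$ the Dedekind function and $\chi_V=\chi_0+\chi_\s$, we consider
\[
f\equiv\eta\,\chi_V\,\chi_F^{-k},\qquad e\equiv\frac{k+2-2c}{48}>0\ .
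\]

\begin{proposition}\label{form}
The number $N\equiv1/2e$ is an integer and
\[
f=q^e\sum_{i\geq0}a_iq^{i/2},\qquad a_i\in\{0,\pm1\}\ ,
\]
where $a_i=0$ unless $1+iN$ is a square.
\end{proposition}
\begin{proof}
For signs $\alpha,\beta$, let $E_{\alpha\beta}$ be the space of the vectors $(v_\l)$ that are supported where $\epsilon(\l)=\alpha$ and satisfy $v_{\s\l}=\beta v_\l$. By \eqref{eps}, $\rho(S)$ maps $E_{\alpha\beta}$ onto $E_{\beta\alpha}$, and $\rho(T)$ exchanges $E_{++}$ and $E_{+-}$. The coefficient vector of $\chi_V$ lies in $E_{++}$ and has norm $\sqrt2$. So for $\g\in\Gt$,
\[
\chi_V(\g\tau)=\sum_\l v_\l\chi_\l(\tau),\qquad v\in E_{++},\quad |v_0|=|v_\s|\leq1\ .
\]
Now $\chi_F$ and $\eta$ are invariant under $\Gt$ up to phases, in weight $0$ and $1/2$. The weight zero occurs only in the vacuum module, with multiplicity one. Therefore $f|\g$ has only exponents $\geq e$, and its coefficient of $q^e$ has modulus at most $1$.

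On the coset $\Gt T$ the exponents are the same. On the coset $\Gt TS$, the transform of $\chi_V$ is a combination of characters with $\epsilon(\l)=-1$, while $\chi_F$ becomes a multiple of $q^{1/24}\prod_n(1+q^n)$. So there the exponents of $f$ are at least
\begin{equation}\label{Rexp}
h-\frac{c+k-1}{24}\ \geq0\ .
\end{equation}
As $\chi_F$ has no zeros, $f$ is a holomorphic form of weight $1/2$ for a congruence subgroup. It has integer coefficients and leading term $q^e$. The statement now follows by Prop.\ \ref{theta} in the Appendix.
\end{proof}

\section{Classification in the discrete series}
We keep the decomposition \eqref{split} and set $c_m\equiv\frac32\big(1-\frac8{m(m+2)}\big)$.

\subsection{Outline of classification}
If $k\leq j$, condition \eqref{k} simply says that $c'<1$. If $k>j$, we first read off from Prop.\ \ref{form} the central charge of $W$ and its low weight spaces. It turns out that $W_{3/2}\neq0$ and that there is at most one quasi-primary field of dimension $2$ besides the stress-energy tensor. This is enough to construct a supercurrent.

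\subsection{Existence of the supercurrent}
In this subsection we assume \eqref{k} with $k>j$ and $W\neq\C\Om$. Note that $V\neq V_b$, since otherwise $k\leq1-c<1$.

\begin{lemma}\label{low}
We have $k=j+1$, $N=m(m+2)$ and $c'=c_m$ for some $m\geq3$. Moreover
\[
\dim W_1=a_2,\qquad\dim W_{3/2}=\dim W_2=1+a_2+a_3\ .
\]
\end{lemma}
\begin{proof}
We have $f=\eta\chi_W\chi_F^{j-k}$ and $W_{1/2}=0$, so $a_1=j-k$. By Prop.\ \ref{form}, $k=j+1$ and $N+1=(m+1)^2$ for some $m\geq1$. Then $2e=1/N$ gives $c'=c_m$, and $m\geq3$ because $c'>0$.

The number $4N+1=4(m+1)^2-3$ is not a square, so $a_4=0$. With $x=q^{1/2}$ we get, modulo $x^5$,
\begin{align*}
\sum_d\dim W_d\,x^{2d}&=(1-x+a_2x^2+a_3x^3)\frac{(1+x)(1+x^3)}{(1-x^2)(1-x^4)}\\
&=1+a_2x^2+(1+a_2+a_3)(x^3+x^4)\ .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{exist}
$W$ is superconformal.
\end{proposition}
\begin{proof}
Let $\om$ be the conformal vector of $W$. All vectors in $W_{3/2}$ are quasi-primary, as $W_{1/2}=0$. By Lemma \ref{LM} it is enough to find a Hermitian $G\in W_{3/2}$ with $G_{(0)}G=2\om$.

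Let $G,G'\in W_{3/2}$ and $u\in W_2$ be Hermitian and quasi-primary. Skew-symmetry gives $G_{(1)}u=u_0G$, hence
\begin{equation}\label{pair}
(u,G_{(0)}G')=(u_0G,G')\ .
\end{equation}
The quasi-primary subspace of $W_2$ has dimension $\dim W_2-\dim W_1=1+a_3$, and it contains $\om$. So $a_3=0$ or $1$, and $W_{3/2}\neq0$.

Case (1). $a_3=0$. Take any Hermitian $G\neq0$. The vector $G_{(0)}G$ is quasi-primary, as in the proof of Lemma \ref{LM}, so it is a multiple of $\om$. The multiple is positive by \eqref{pair}, and we may rescale $G$.

Case (2). $a_3=1$. Then $1$, $N+1$ and $3N+1$ are squares. By Fermat's theorem four distinct squares are never in arithmetic progression \cite{vdP}, so $2N+1$ is not a square. Hence $W_1=0$ and $\dim W_{3/2}=\dim W_2=2$.

The Hermitian part of $W_2$ is then a two-dimensional real commutative algebra for the product $u_{(1)}v$, with unit $\om/2$. Its multiplication operators are symmetric, so it is isomorphic to $\R\oplus\R$. Thus $\om=\om^1+\om^2$, where $\om^1,\om^2$ are orthogonal, commuting, Hermitian Virasoro vectors, see \cite{Miy}.

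Their central charges are positive with sum $c'<3/2$. By \cite{FQS} each is of the form $1-6/n(n+1)$, namely one of $1/2,7/10,4/5,\dots$ If one of them were $1/2$, the other would be $1-12/N$. This would give $N=2n(n+1)$ and $2N+1=(2n+1)^2$, which is excluded. So both are equal to $7/10$.

The vectors in $W_{3/2}$ are lowest weight vectors for both Virasoro algebras. The possible weights at central charge $7/10$ are $0,\frac1{10},\frac35,\frac32,\frac3{80},\frac7{16}$. Therefore $W_{3/2}=U^1\oplus U^2$, where the weights are $(\frac32,0)$ on $U^1$ and $(0,\frac32)$ on $U^2$.

By \eqref{pair}, a non-zero Hermitian $G\in U^i$ can be normalised so that $G_{(0)}G=2\om^i$. Again by \eqref{pair}, $G_{(0)}G'=0$ for every Hermitian $G'\in W_{3/2}$ orthogonal to $G$. If such a $G'$ belongs to $U^i$, then $\om^i_{-1}G'=G_{(0)}^2G'=0$, and so $G'=0$. Hence $\dim U^1=\dim U^2=1$. The sum $G$ of the two normalised vectors satisfies $G_{(0)}G=2\om$.
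\end{proof}

\subsection{Classification of the theories with small defect}
Recall that the simple extensions of CFT type of the unitary Virasoro algebras with $c<1$, and of the unitary super-Virasoro algebras with $c<3/2$, correspond bijectively to the nets classified in \cite{KL} and \cite{CKL}, see \cite[Sect.\ 6]{CGGH}. We have proved the following.

\begin{theorem}\label{B}
Let $V=F^{\otimes j}\otimes W$ be a rational Fermi theory, with $W_{1/2}=0$. Suppose that there is an integer $k$ with
\[
2(c-1)<k\leq24h-c+1\ ;
\]
this is always the case if $\kappa\leq2/3$. Then one of the following holds:
\begin{enumerate}
\item $k\leq j$ and $W$ has central charge less than $1$.
\item $k=j+1$, and $W$ is either trivial or superconformal with central charge $c_m$, $m\geq3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The interval prescribed for $k$ has length $3(1-\kappa)$, so it contains an integer if $\kappa\leq2/3$. If $k\leq j$, then $c'<1+(k-j)/2\leq1$. If $k>j$ and $W\neq\C\Om$, apply Lemma \ref{low} and Prop.\ \ref{exist}. If $W=\C\Om$, then $24h-c+1=j+1$.
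\end{proof}

\begin{corollary}\label{equiv}
Let $V$ be a rational Fermi theory with $V_{1/2}=0$ and $0<c<3/2$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $L_0\geq c/24$ in every Ramond representation.
\item[$(b)$] $V$ has a supersymmetry.
\item[$(c)$] $V$ is superconformal.
\end{itemize}
In this case $V$ corresponds to a super-Virasoro net $\SVir_{c_m}$, to one of its index two extensions, or to one of the six exceptional nets in \cite{CKL}.
\end{corollary}
\begin{proof}
$(b)\Leftrightarrow(c)$ is Theorem \ref{A}, and $(a)\Rightarrow(c)$ is Theorem \ref{B} with $k=1$. For $(c)\Rightarrow(a)$, recall that the irreducible Ramond modules of the simple super-Virasoro algebra with central charge $c_m$ are the unitary ones \cite{Mil}. On these $L_0-c/24=G_0^2\geq0$.
\end{proof}

\subsection{The first gap}
\begin{theorem}\label{gap}
Let $V$ be a rational Fermi theory. If $V$ is generated by free fermions then $\kappa=0$. Otherwise $\kappa\geq2/5$, with equality if and only if $V$ is the tensor product of free fermions and the super-Virasoro theory with central charge $7/10$.
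\end{theorem}
\begin{proof}
The two theories named in the statement have defect $0$ and $\frac7{10}-\frac3{10}$. Assume then that $W\neq\C\Om$ and $\kappa\leq2/5$. We have $V\neq V_b$, as otherwise $\kappa=c\geq1/2$.

On the lowest energy vectors of a Ramond representation the energy of the free fermions is $j/16$. So $h'\equiv h-j/16$ is an eigenvalue of the conformal Hamiltonian of $W$, and $\kappa=c'-8h'$. Let $k$ be the integer part of $24h-c+1$. Then Theorem \ref{B} applies, and $k-j$ is the integer part of $24h'-c'+1$.

If $k\leq j$, then $h'<c'/24$, so $\kappa>2c'/3$. This forces $c'=1/2$ and $1/80\leq h'<1/48$. No Ising weight lies in this interval.

So $k=j+1$ and $c'/24\leq h'<(c'+1)/24$. Hence $\kappa>(2c'-1)/3$ and $c'<11/10$. As $c_5=81/70$, we have $m=3$ or $m=4$.

Let $m=4$, so that $c'=1$ and $N=24$. By Prop.\ \ref{theta}, $f$ lies in the space $\Theta_{24}$, which is stable under all of $SL(2,\Z)$ because $24$ is even. Since $S_{0\l}>0$ for all $\l$, the lowest exponent of $f|TS$ is exactly \eqref{Rexp}, namely $h'-1/24$. This number is of the form $n^2/48$ and is less than $1/24$. So $h'\leq1/16$ and $\kappa\geq1/2$, a contradiction.

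Thus $m=3$ and $7/240\leq h'<17/240$. The only weight at central charge $7/10$ in this interval is $3/80$, so $\kappa=2/5$. Finally, the super-Virasoro theory with $m=3$ has no proper extension \cite{CKL,CGGH}.
\end{proof}

\appendix
\section{Appendix}
\subsection{Theta series}
For $N\geq1$ let $\Theta_N$ be the space of the series
\[
\theta_\varphi\equiv\sum_{n\in\Z}\varphi(n)q^{n^2/2N},\qquad\varphi\ \text{an even function on}\ \Z/N\Z\ .
\]
The series determines $\varphi$, and $\Theta_N\subset\Theta_{Nd^2}$.

The theorem of Serre and Stark \cite{SS} states that the holomorphic forms of weight $1/2$ for $\Gamma_1(4M)$ are spanned by series $\sum_n\psi(n)q^{tn^2}$, with $\psi$ an even Dirichlet character and $t$ a positive integer. By rescaling $\tau$, every holomorphic form of weight $1/2$ for a congruence subgroup lies in a finite sum of spaces $\Theta_N$. We may take the $N$'s in distinct square classes. Then different summands share no positive exponent, and the sum is direct.

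The space $\Theta_N$ is stable under $\Gt$. Up to phases, $T^2$ multiplies $\varphi$ by $e^{2\pi in^2/N}$, and $S$ acts by the unitary Fourier transform with kernel $e^{-2\pi imn/N}$. These operators are defined on all of $\ell^2(\Z/N\Z)$. On this space set
\[
\big(w(x,y)\varphi\big)(n)\equiv e^{-\pi iy(x+2n)/N}\varphi(n+x),\qquad(x,y)\in\Z^2\ .
\]
The operators $w(v)$ act irreducibly and depend only on $v$ modulo $2N$. One checks on the generators that conjugation by the operator of $\g\in\Gt$ sends $w(v)$ to $w(v\g)$. We need two consequences.

First, let $\ell$ be prime to $2N$ and $\g\equiv{\rm diag}(\ell^{-1},\ell)$ modulo $2N$. Then $\g$ acts, up to a phase, by $\varphi(n)\mapsto\varphi(\ell n)$. Every unit modulo $N$ is represented by such an $\ell$.

Second, for a prime $p$ dividing $N$, let $\Pi_p$ be the orthogonal projection onto the functions supported on the multiples of $p$, and $\Pi_p'$ the one onto the functions of period $N/p$. The former is a spectral projection of $T^{2N/p}$ and the latter is its Fourier conjugate. So both are linear combinations of operators of $\Gt$. They project onto the fixed vectors of $w(0,s_p)$ and $w(s_p,0)$, where $s_p=2N/p$ for $p$ odd and $s_2=N/2$. Choose $\g_p\in\Gt$ congruent to $S$ modulo the $p$-part of $2N$ and to $1$ modulo the complementary factor. Then $\g_p$ exchanges $\Pi_p$ and $\Pi_p'$ by conjugation, and it commutes with $\Pi_{p'}$ for $p'\neq p$.

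If $p^2$ divides $N$, then $\Pi_p\Pi_p'$ is the orthogonal projection of $\Theta_N$ onto the invariant subspace $\Theta_{N/p^2}$. If $p^2$ does not divide $N$, no non-zero function is fixed by both $\Pi_p$ and $\Pi_p'$. We call a series \emph{new} if it is orthogonal to all the subspaces $\Theta_{N/p^2}$.

\begin{lemma}\label{new}
A non-zero $\Gt$-invariant space of new series in $\Theta_N$ contains a series in which $q^{1/2N}$ occurs.
\end{lemma}
\begin{proof}
Take $\theta_\varphi\neq0$ in the space and a prime $p$ dividing $N$. If both $\varphi$ and $\g_p\varphi$ were fixed by $\Pi_p$, then $\varphi$ would be fixed by $\Pi_p$ and $\Pi_p'$, hence zero. So we may replace $\varphi$ by a non-zero one among $(1-\Pi_p)\varphi$ and $(1-\Pi_p)\g_p\varphi$.

Do this for each $p$ in turn. The conditions obtained at the previous primes are preserved, so we end with a non-zero $\varphi$ supported on the units. After acting with a diagonal element we have $\varphi(1)\neq0$.
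\end{proof}

\subsection{Forms with a minimal leading term}
\begin{proposition}\label{theta}
Let $f=q^e\sum_{i\geq0}a_iq^{i/2}$, with $e>0$ and $a_0=1$, be a holomorphic form of weight $1/2$ for a congruence subgroup. Assume that, for every $\g\in\Gt$, the series $f|\g$ has only exponents $\geq e$ and its coefficient of $q^e$ has modulus at most $1$. Then $N\equiv1/2e$ is an integer and $f\in\Theta_N$. Moreover $|a_i|\leq1$, and $a_i=0$ unless $1+iN$ is a square.
\end{proposition}
\begin{proof}
Decompose $f$ according to square classes. Then decompose each component by the projections $\Pi_p\Pi_p'$ and their complements, repeatedly. We obtain $f=\sum_sf_s$ with $f_s\in\Theta_{N_s}$ new and non-zero.

All these projections commute with $\Gt$, so $f_s(\tau+2)=e^{4\pi ie}f_s(\tau)$. The exponents of $f_s$ are in $\frac1{2N_s}\Z$, hence $2eN_s$ is a positive integer.

Moreover $f_s$ is a linear combination of $\Gt$-translates of a square class component of $f$. So every positive exponent that occurs in a translate of $f_s$ is at least $e$. By Lemma \ref{new}, $1/2N_s\geq e$. Therefore $2eN_s=1$ for all $s$, and $f=\theta_\varphi\in\Theta_N$.

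If $a_i\neq0$, then $1+iN=n^2$ with $n>0$, and $a_i=2\varphi(n)$. This $n$ is prime to $N$. So $a_i$ is, up to a phase, the coefficient of $q^e$ in $f|\g$ for a suitable $\g\in\Gt$ that is diagonal modulo $2N$. Hence $|a_i|\leq1$.
\end{proof}

\section{Outlook}
It is natural to expect that the alternative in Theorem \ref{B}, between the two discrete series, holds whenever $\kappa<1$. Once free fermions are removed, our method leaves out the theories with $\kappa<1$ for which \eqref{k} has no integer solution. A fractional power of $\chi_F$ would be needed there, and the congruence property would be lost. It would also be desirable to prove Theorem \ref{A} for a net of spectral triples in the sense of \cite{CHKL}, with no reference to pointlike fields. We have no proof of either statement.

{\small
\begin{thebibliography}{99}
\bibitem{BDL} J.-B. Bae, Z. Duan, S. Lee, {\it Can the energy bound $E\geq0$ imply supersymmetry?}, arXiv:2112.14130.
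\bibitem{BuDL} D. Buchholz, S. Doplicher, R. Longo, {\it On Noether's theorem in quantum field theory}, Ann. Physics {\bf 170} (1986).
\bibitem{CGGH} S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, {\it Haploid algebras in $C^*$-tensor categories and the Schellekens list}, arXiv:2211.12790.
\bibitem{CGH} S. Carpi, T. Gaudio, R. Hillier, {\it From vertex operator superalgebras to graded-local conformal nets and back}, arXiv:2304.14263.
\bibitem{CHKL} S. Carpi, R. Hillier, Y. Kawahigashi, R. Longo, {\it Spectral triples and the super-Virasoro algebra}, Commun. Math. Phys. {\bf 295} (2010).
\bibitem{CKL} S. Carpi, Y. Kawahigashi, R. Longo, {\it Structure and classification of superconformal nets}, Ann. Henri Poincar\'e {\bf 9} (2008), arXiv:0705.3609.
\bibitem{DJX} C. Dong, X. Jiao, F. Xu, {\it Quantum dimensions and quantum Galois theory}, Trans. Amer. Math. Soc. {\bf 365} (2013).
\bibitem{DLN} C. Dong, X. Lin, S.-H. Ng, {\it Congruence property in conformal field theory}, Algebra Number Theory {\bf 9} (2015).
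\bibitem{DNR} C. Dong, S.-H. Ng, L. Ren, {\it Vertex operator superalgebras and 16-fold way}, arXiv:2001.00365.
\bibitem{El} N. Elkies, {\it A characterization of the $\Z^n$ lattice}, Math. Res. Lett. {\bf 2} (1995).
\bibitem{FS} G. Festuccia, N. Seiberg, {\it Rigid supersymmetric theories in curved superspace}, JHEP {\bf 06} (2011) 114.
\bibitem{FQS} D. Friedan, Z. Qiu, S. Shenker, {\it Details of the non-unitarity proof for highest weight representations of the Virasoro algebra}, Commun. Math. Phys. {\bf 107} (1986).
\bibitem{FST} P. Furlan, G. Sotkov, I. Todorov, {\it Two-dimensional conformal quantum field theory}, Riv. Nuovo Cimento {\bf 12} (1989).
\bibitem{GR} T. Gannon, B. Rayhaun, {\it Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras}, arXiv:2609.00122.
\bibitem{GS} P. Goddard, A. Schwimmer, {\it Factoring out free fermions and superconformal algebras}, Phys. Lett. B {\bf 214} (1988).
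\bibitem{Ho} G. H\"ohn, {\it Self-dual vertex operator superalgebras with shadows of large minimal weight}, Internat. Math. Res. Notices (1997), no. 13.
\bibitem{Kac} V. Kac, {\it Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.
\bibitem{KL} Y. Kawahigashi, R. Longo, {\it Classification of local conformal nets. Case $c<1$}, Ann. of Math. {\bf 160} (2004).
\bibitem{Ki} E. Kiritsis, {\it Proof of the completeness of the classification of rational conformal theories with $c=1$}, Phys. Lett. B {\bf 217} (1989).
\bibitem{Ko} S. K\"oster, {\it Absence of stress energy tensor in CFT$_2$ models}, arXiv:math-ph/0303053.
\bibitem{Li} H. Li, {\it $\phi$-coordinated quasi modules for quantum vertex algebras}, Commun. Math. Phys. {\bf 308} (2011).
\bibitem{Mil} A. Milas, {\it Characters, supercharacters and Weber modular functions}, J. Reine Angew. Math. {\bf 608} (2007).
\bibitem{Miy} M. Miyamoto, {\it Griess algebras and conformal vectors in vertex operator algebras}, J. Algebra {\bf 179} (1996).
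\bibitem{OAI} OpenAI, {\it Strongly rational unitary vertex operator algebras and conformal nets}, preprint (2026), github.com/openai/math.
\bibitem{vdP} A. van der Poorten, {\it Fermat's four squares theorem}, arXiv:0712.3850.
\bibitem{RTT} C. Raymond, Y. Tanimoto, J. Tener, {\it Unitary vertex algebras and Wightman conformal field theories}, arXiv:2203.10795.
\bibitem{SS} J.-P. Serre, H. Stark, {\it Modular forms of weight $1/2$}, in Lecture Notes in Math. {\bf 627}, Springer, 1977.
\bibitem{Zhu} Y. Zhu, {\it Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. {\bf 9} (1996).
\end{thebibliography}}

\end{document}
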